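\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\eps}{\varepsilon}

\title{Seniority Rules:\\ A Short Proof of Optimal Padded Decompositions\\ for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A padded decomposition is a random partition of a graph into low-diameter clusters that rarely cuts any given small ball. Conroy and Filtser proved that $K_r$-minor-free graphs have padded decompositions with the optimal padding parameter $O(\log r)$. We give a short, self-contained proof of their theorem. It keeps the branch sets of a cop decomposition in a list ordered by age, and enlarges a branch set whenever it moves forward in the list. It needs no buffered cop decomposition, no separator supernodes, and no recursive construction of a cover. As a by-product, we obtain sparse covers with strong diameter, padding $8+\eps$, and sparsity $O(r^3/\eps^2)$, which answers a question of Conroy and Filtser.
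\end{abstract}

\section{Introduction}

Many algorithms for cuts, flows, and metric embeddings begin by breaking a graph at random into pieces of small diameter. Their guarantees depend on how likely a small ball is to survive in one piece, and the \emph{padding parameter} measures this likelihood.

Let $G=(V,E,w)$ be a finite graph with nonnegative edge weights. The (weak) \emph{diameter} of a cluster $K\subseteq V$ is measured in $G$, and its \emph{strong diameter} is measured in $G[K]$. We call a partition \emph{$\Delta$-bounded} if no cluster has diameter above $\Delta$, and we let $P(z)$ be the cluster of the vertex $z$.

\begin{definition}[Padded Decomposition]
A \emph{$(\beta,\delta,\Delta)$-padded decomposition} of $G$ is a random $\Delta$-bounded partition of $V$ such that
\[
\Pr[B_G(z,\gamma\Delta)\subseteq P(z)]\ge e^{-\beta\gamma}
\qquad\text{for all } z\in V \text{ and } 0\le\gamma\le\delta .
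\]
If one exists for each $\Delta>0$, then $G$ has a \emph{$(\beta,\delta)$-padded decomposition scheme}.
\end{definition}

For $K_r$-minor-free graphs, Klein, Plotkin, and Rao \cite{KPR93} achieved padding parameter $\beta=O(r^3)$. Fakcharoenphol and Talwar \cite{FT03} lowered this to $O(r^2)$, and Abraham, Gavoille, Gupta, Neiman, and Talwar \cite{AGGNT19} to $O(r)$. Expanders force $\beta=\Omega(\log r)$ \cite{Bar96}. After Filtser et al.\ \cite{FFI25} obtained a bound logarithmic in the treewidth, Conroy and Filtser \cite{CF25} matched the lower bound for all minor-free graphs. We reprove their theorem, with explicit constants.

\begin{theorem}[Conroy and Filtser]\label{thm:padded}
For $r\ge3$, all $K_r$-minor-free graphs have $(O(\log r),\Omega(1))$-padded decomposition schemes. One can take $\beta=54\ln(90r^3)$ and $\delta=1/54$.
\end{theorem}

The proof in \cite{CF25}, the only earlier one we know of, has four stages. It imports the buffered cop decomposition of Chang et al.\ \cite{CCLMST24}, which has a substantial proof of its own. It then selects separator supernodes that reduce the width of this decomposition. A further recursion, on subtrees and sets of active vertices, produces a sparse cover. Finally, truncated exponential shifts turn the cover into a random partition.

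We replace the first three stages by one three-step recursion and one selection rule (Section~\ref{sec:partition}). The last stage becomes a standard random-order argument (Section~\ref{sec:padded}). Together with the conventions of Section~\ref{sec:prelim}, these two sections contain the entire proof. No result from the literature is used as a black box.

\subsection{Sparse Partitions and Covers}

Our intermediate object is a sparse partition in the sense of Jia et al.\ \cite{JLNRS05}.

\begin{definition}[Sparse Partition]
A $\Delta$-bounded partition is \emph{$(\beta,s,\Delta)$-sparse} if each ball of radius $\Delta/\beta$ meets at most $s$ of its clusters.
\end{definition}

\begin{theorem}\label{thm:partition}
For $r\ge3$ and $\Delta>0$, every $K_r$-minor-free graph has a $(12,90r^3,\Delta)$-sparse partition.
\end{theorem}

For comparison, \cite{CF25} gives sparse partitions with $\beta=O(1)$ and $s=O(r^4)$.

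A \emph{$(\beta,s,\Delta)$-sparse cover} \cite{AP90} is a family of clusters of diameter at most $\Delta$ such that each ball of radius $\Delta/\beta$ lies inside some cluster and each vertex lies in at most $s$ clusters. It is \emph{strong} if the bound holds for strong diameter. Conroy and Filtser asked whether strong covers can combine constant padding with sparsity polynomial in $r$ \cite[Open Question~2]{CF25}. A short additional argument, which Theorem~\ref{thm:padded} does not need, shows that they can. Table~\ref{tab:covers} compares the bounds.

\begin{theorem}\label{thm:cover}
For $r\ge3$, $\eps\in(0,1]$, and $\Delta>0$, every $K_r$-minor-free graph has a strong $(8+\eps,O(r^3/\eps^2),\Delta)$-sparse cover.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Padding} & \textbf{Sparsity} & \textbf{Diameter} & \textbf{Source}\\ \hline
$O(r)$ & $O(r^2)$ & strong & \cite{Fil24}\\
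$4+\eps$ & $O(1/\eps)^r$ & strong & \cite{Fil24}\\
$8+\eps$ & $O(r^4/\eps^2)$ & weak & \cite{CF25}\\ \hline
$8+\eps$ & $O(r^3/\eps^2)$ & strong & Theorem~\ref{thm:cover}\\ \hline
\end{tabular}
\caption{Sparse covers of $K_r$-minor-free graphs. The cover of \cite{CF25} also splits into $O(r^4/\eps^2)$ families of disjoint clusters. We make no such claim for ours.}
\label{tab:covers}
\end{table}

\subsection{Related Work}

\paragraph*{Sources of our tools.}
Cop decompositions go back to Andreae \cite{And86}. Their use for padded decompositions, with supernodes and nets on shortest-path skeletons, is due to \cite{AGGNT19}. Chang et al.\ \cite{CCLMST24} had the idea of enlarging existing supernodes by about $\Delta/r$ when another one is cut off, and of showing that each is enlarged $O(r)$ times. Our growth rule is a variant of theirs.

From \cite{CF25} we take the plan of first building a deterministic structure of sparsity $\mathrm{poly}(r)$ and only then using randomness. List positions do for us roughly what recursion depth does in \cite{FFI25,CF25}. Using positions as priorities also resembles the latest appearance records of automata theory \cite{GH82}. Section~\ref{sec:padded} is the random partition of Calinescu, Karloff, and Rabani \cite{CKR04} with the analysis of Mendel and Naor \cite{MN07}, applied to clusters in place of points. The new part of the proof is the selection rule of Section~\ref{sec:choose} and its analysis through Lemma~\ref{lem:progress}.

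\paragraph*{Later work.}
Theorem~\ref{thm:padded} has been applied to balanced separators \cite{Le26} and to proof labeling schemes \cite{FF26}. A recent preprint \cite{SCN26} constructs neighborhood covers whose overlap is bounded in terms of strong coloring numbers. Those numbers grow with the radius even in planar graphs, whereas we need a bound that is independent of the scale.

\section{Technical Ideas}

\paragraph*{Growth on promotion.}
A cop decomposition repeatedly removes a connected set, called a \emph{supernode}, from a component of the remaining graph. The supernodes bordering a component form a clique minor, so there are fewer than $r$ of them. List them from oldest to youngest. When one ceases to border the component, it leaves the list and those behind it are \emph{promoted}. We let each promoted supernode grow by $\Theta(\Delta/r)$. A supernode is promoted fewer than $r$ times, so its total growth is $O(\Delta)$.

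\paragraph*{Selection by seniority.}
As the recursion proceeds, the supernodes close in on a vertex $v$. The \emph{window} of $v$ opens when they come within distance $3\rho$ of it and closes when they come within $\rho$, where $\rho=\Theta(\Delta)$. During its window, $v$ watches the position of its nearest supernode. It selects the supernode that achieves the smallest position, say $j$.

Suppose position $j$ changes hands during the window. The supernode nearest to $v$ stays in the list, and it is not ahead of position $j$. It is therefore promoted and advances towards $v$. Only $O(r)$ such advances fit in the window, so position $j$ has only $O(r)$ occupants.

\paragraph*{Two windows suffice.}
The windows of the vertices in a ball of radius $\rho$ are intervals with a common point. Hence, among those vertices that select at position $j$, two windows cover all the others. Summing over $j$, the ball selects $O(r^2)$ supernodes. Splitting each supernode along a net of its skeleton bounds the diameter and costs one more factor of $r$.

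\section{Preliminaries}\label{sec:prelim}

We write $d_G$ for shortest-path distance, and $B(v,t)=B_G(v,t)=\{u:d_G(u,v)\le t\}$. A vertex set is \emph{connected} if it induces a connected subgraph. In particular, balls are connected. Two disjoint sets are \emph{adjacent} if an edge joins them. A graph has a $K_r$ minor exactly when it has $r$ disjoint, connected, pairwise adjacent vertex sets.

\paragraph*{Normalization.}
In proving Theorems~\ref{thm:partition} and~\ref{thm:cover} we treat components separately, so $G$ is connected. We scale the weights to give $\Delta$ a convenient value. We then contract the edges of weight $0$ and subdivide the others until
\[
\text{every edge has weight in } (0,1].
\]
Distances between original vertices are unchanged. Subdivision creates no $K_r$ minor: for $r=3$ it creates no cycle, and for $r\ge4$ a new vertex of degree two cannot be a branch set by itself, so it can be contracted away. Restricting clusters to the original vertices preserves all the required bounds. This includes strong diameter, since a path between original vertices traverses subdivided edges in full.

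\section{From cop decomposition to sparse partition}\label{sec:partition}

We now prove Theorem~\ref{thm:partition}. Throughout the section, $G$ is a normalized $K_r$-minor-free graph and $r\ge3$.

\subsection{Growing supernodes on promotion}

The procedure below receives a connected vertex set $C$, called a \emph{region}, and a list of vertex sets, called \emph{supernodes}. The first call has $C=V$ and the empty list. Each call works on its own copy of the list. A supernode keeps its identity when it gains vertices, and we refer to these identities whenever we compare or count supernodes.

\begin{tcolorbox}
$\textsc{Grow}(C;\eta_1,\dots,\eta_k)$:
\begin{enumerate}
\item \emph{Create a supernode.}
Pick a vertex of $C$. For each $i\le k$, join it by a shortest path in $G[C]$ to a vertex that has a neighbor in $\eta_i$. (If $k=0$, take the one-vertex path.) Append the union of these paths to the list as $\eta_{k+1}$. The paths form its \emph{skeleton}, and its \emph{domain} is $\dom(\eta_{k+1})=C$.

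\item \emph{Grow.}
Let $A$ be the union of $\eta_{k+1}$ and the supernodes promoted on entry to this call. Take a shortest-path forest of $G[C\cup A]$ with root set $A$. Each vertex within distance $2$ of its root in this forest joins the supernode of that root.

\item \emph{Recurse.}
For each component $C'$ of $G[C\setminus(\eta_1\cup\dots\cup\eta_{k+1})]$, call \textsc{Grow} on $C'$ and the sublist of supernodes adjacent to $C'$. A supernode is \emph{promoted} on entry to that call if its position in the sublist is smaller than its present position.
\end{enumerate}
\end{tcolorbox}

The \emph{children} $C'$ of $C$ are disjoint proper subsets of $C$. So the recursion terminates, and the regions containing a vertex $x$ form a decreasing sequence, the \emph{chain} of $x$. Let $L(C)$ be the list at the end of Step~2 in the call on $C$, and let $U(C)$ be the union of its supernodes at that moment.

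\begin{lemma}\label{lem:basic}
Every region $C$ has the following properties.
\begin{itemize}
\item \textnormal{[Boundary.]} Every edge leaving $C$ ends in $U(C)$.
\item \textnormal{[Width.]} $L(C)$ has fewer than $r$ entries, and each skeleton consists of fewer than $r$ paths.
\item \textnormal{[Radius.]} If $\eta\in L(C)$, then $\eta\cup C\subseteq\dom(\eta)$, and each vertex of $\eta$ is within distance $2r$ of the skeleton in $G[\eta]$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that at the start of each call, the sets $C,\eta_1,\dots,\eta_k$ are disjoint, connected, and pairwise adjacent, and every edge leaving $C$ ends in some $\eta_i$. This is true for the first call. Suppose it holds for $C$. After Steps~1 and~2, the sets $\eta_1,\dots,\eta_{k+1}$ are disjoint, connected, and pairwise adjacent, and every edge leaving a child $C'$ ends in one of them. Step~3 keeps exactly those adjacent to $C'$, so the claim holds for $C'$.

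This proves [boundary]. It also exhibits a $K_{k+1}$ minor, which proves [width]. For [radius], note that $\eta$ appears only in calls on subsets of $\dom(\eta)$, and takes vertices only from the current region. It grows when it is created and when its position decreases, hence fewer than $r$ times. Each time, its new vertices are joined to its old ones by paths of length at most $2$ inside $\eta$.
\end{proof}

For $v\in C$, put $h_C(v)=d_G(v,U(C))$. The \emph{nearest supernode} of $v$ at $C$ is the first entry of $L(C)$ at distance $h_C(v)$ from $v$. We denote its position by $\pos_C(v)$. Weights are positive, so [boundary] implies that
\begin{equation}\label{eq:path}
\text{a shortest path from $v$ to this supernode lies in $C\setminus U(C)$, except for its last vertex.}
\end{equation}

\begin{lemma}[Progress]\label{lem:progress}
Let $C'$ be a child of $C$ and let $v\in C'$. Then $h_{C'}(v)\le h_C(v)$. If $L(C)$ and $L(C')$ differ in one of the first $\pos_C(v)$ positions, then $h_{C'}(v)\le\max\{0,h_C(v)-1\}$.
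\end{lemma}

\begin{proof}
Let $\eta$ be the nearest supernode of $v$ at $C$, and let $P$ be a shortest path from $v$ to $\eta$, ending at $u$. By \eqref{eq:path}, $P-u$ lies in $C'$. Hence $\eta$ is adjacent to $C'$ and stays in the list, which gives the first assertion.

If the lists differ as stated, some supernode ahead of $\eta$ was dropped, so $\eta$ is promoted. In the call on $C'$, the path $P$ then lies in $G[C'\cup A]$ and ends in $A$. All its vertices within distance $2$ of $u$ therefore belong to $U(C')$. As edges have weight at most $1$, these include either $v$ or a vertex at distance at least $1$ from $u$.
\end{proof}

\subsection{Sparse partition construction}\label{sec:choose}

Fix an integer $\rho\ge r$. (Theorem~\ref{thm:partition} uses only $\rho=r$.) The \emph{window} of a vertex $v$ is the set of regions
\[
W(v)=\{C : B(v,\rho)\subseteq C \text{ and } h_C(v)\le3\rho\}.
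\]

\begin{lemma}[Common region]\label{lem:windows}
For every vertex $x$, the windows of the vertices of $B(x,\rho)$ are intervals of the chain of $x$, and some region belongs to all of them.
\end{lemma}

\begin{proof}
Let $v\in B(x,\rho)$. Since $x\in B(v,\rho)$, the regions containing $B(v,\rho)$ form an initial segment of the chain of $x$. By Lemma~\ref{lem:progress}, $h_C(v)$ does not increase along this segment, so $W(v)$ is an interval.

Let $C$ be the last region containing $B(x,2\rho)$. This ball is connected and lies in no child of $C$, so it meets $U(C)$. Thus $h_C(v)\le3\rho$ and $B(v,\rho)\subseteq B(x,2\rho)\subseteq C$, that is, $C\in W(v)$.
\end{proof}

In particular, no window is empty, and the following rule is well defined.

\begin{tcolorbox}
\textbf{Selection rule.} For each vertex $v$, fix a region $C_v\in W(v)$ minimizing $\pos_{C_v}(v)$, and call this minimum the \emph{rank} of $v$. The vertex $v$ \emph{selects} its nearest supernode at $C_v$, denoted $\eta(v)$.
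\end{tcolorbox}

\begin{lemma}[Sparsity]\label{lem:sparsity}
For every vertex $x$, the vertices of $B(x,\rho)$ select at most $6r\rho$ supernodes.
\end{lemma}

\begin{proof}
Let $v$ have rank $j$, so that $\pos_C(v)\ge j$ for all $C\in W(v)$. Suppose the $j$th entry of the list changes between consecutive regions $C\supset C'$ of $W(v)$. The ball $B(v,\rho)\subseteq C'$ avoids $U(C)$, so $h_C(v)\in(\rho,3\rho]$, and Lemma~\ref{lem:progress} gives $h_{C'}(v)\le h_C(v)-1$. As this distance never increases, there are at most $2\rho$ such changes. So at most $2\rho+1$ supernodes occupy position $j$ during $W(v)$.

Now consider the vertices of rank $j$ in $B(x,\rho)$, if there are any. Take one whose window starts first and one whose window ends last. By Lemma~\ref{lem:windows}, these two windows intersect, so together they cover all the other windows. Each vertex of rank $j$ selects a supernode that occupies position $j$ during its window. These vertices therefore select at most $2(2\rho+1)\le6\rho$ supernodes in all. By [width], there are fewer than $r$ ranks.
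\end{proof}

It remains to bound the diameter. On each path of each skeleton, fix a maximal set of vertices that are pairwise more than $r$ apart along the path. Call these the \emph{net points} of the supernode. Distinct skeletons are disjoint, so a net point determines its supernode.

\begin{observation}\label{obs:net}
For every supernode $\eta$ and every $x\in\dom(\eta)$, at most $15\rho$ net points of $\eta$ are within distance $4\rho+3r$ of $x$ in $G[\dom(\eta)]$.
\end{observation}

\begin{proof}
A skeleton path is a shortest path of $G[\dom(\eta)]$, so the net points in question span a subpath of length at most $8\rho+6r\le14\rho$. Each of the fewer than $r$ paths thus contributes at most $14\rho/r+1\le15\rho/r$ points.
\end{proof}

Define the \emph{route} $Q_v$ of a vertex $v$ as follows, taking $\eta(v)$ as it stands in $L(C_v)$. Follow a shortest path from $v$ to $\eta(v)$, of length at most $3\rho$. Continue inside $\eta(v)$ to the skeleton, for length at most $2r$. Then follow a skeleton path to a net point, for length at most $r$. This net point is the \emph{center} $c(v)$. By \eqref{eq:path} and [radius],
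\begin{equation}\label{eq:route}
Q_v \text{ has length at most } 3\rho+3r,
\qquad\text{and}\qquad
B(v,\rho)\cup Q_v\subseteq\dom(\eta(v)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Normalize with $\Delta=12r$, set $\rho=r$, and group the vertices by their centers. By \eqref{eq:route}, each cluster has diameter at most $2(3\rho+3r)=\Delta$.

Fix $x$ and let $v\in B(x,\rho)$. A shortest path from $x$ to $v$ lies in $B(v,\rho)$. So by \eqref{eq:route}, $c(v)$ is within distance $4\rho+3r$ of $x$ in $G[\dom(\eta(v))]$. Lemma~\ref{lem:sparsity} leaves at most $6r\rho$ possibilities for $\eta(v)$. For each of them, Observation~\ref{obs:net} leaves at most $15\rho$ possibilities for $c(v)$. Hence $B(x,\Delta/12)$ meets at most $90r^3$ clusters.
\end{proof}

\section{From sparse partitions to padded decompositions}\label{sec:padded}

The following argument is that of \cite{CKR04,MN07}. We include it to keep the proof self-contained.

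\begin{lemma}\label{lem:ckr}
Let $a>0$, and let $\mathcal K$ be a $D$-bounded partition of a weighted graph in which each ball of radius $4a$ meets at most $s$ clusters. Then there is a random $(D+6a)$-bounded partition such that $\Pr[B(z,t)\subseteq P(z)]\ge s^{-t/a}$ for every vertex $z$ and every $t\in[0,a]$.
\end{lemma}

\begin{proof}
Order $\mathcal K$ uniformly at random, and independently draw $R$ uniformly from $[a,3a]$. Assign each vertex $u$ to the first $K\in\mathcal K$ with $d_G(u,K)\le R$. The vertices assigned to the same $K$ form a cluster, of diameter at most $D+6a$.

Let $n(y)$ count the members of $\mathcal K$ within distance $y$ of $z$, and put $g(y)=\ln n(y)$. Then $0\le g\le\ln s$ on $[0,4a]$. Given $R$, only the members within distance $R+t$ of $z$ can receive a vertex of $B(z,t)$. If the first of them is within distance $R-t$ of $z$, it receives the whole ball. By Jensen's inequality,
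\[
\Pr[B(z,t)\subseteq P(z)]\ \ge\ \mathbb E\left[\frac{n(R-t)}{n(R+t)}\right]\ \ge\ \exp\bigl(-\mathbb E[g(R+t)-g(R-t)]\bigr).
\]
The lemma follows because
\[
\mathbb E[g(R+t)-g(R-t)]
=\frac1{2a}\left(\int_{3a-t}^{3a+t}g(y)\,dy-\int_{a-t}^{a+t}g(y)\,dy\right)
\le\frac ta\ln s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padded}]
Given $\Delta$, set $a=\Delta/54$ and $D=48a$. Theorem~\ref{thm:partition} gives a $D$-bounded partition in which each ball of radius $D/12=4a$ meets at most $s=90r^3$ clusters. Lemma~\ref{lem:ckr} turns it into a random $\Delta$-bounded partition. For $0\le\gamma\le1/54$, the ball $B(z,\gamma\Delta)$ lies in $P(z)$ with probability at least $s^{-54\gamma}=e^{-54\ln(90r^3)\gamma}$.
\end{proof}

\section{Application: strong sparse covers}

To obtain strong diameter, we add the routes to the clusters. The next lemma controls the extra overlap. In the setting of Section~\ref{sec:partition}, say that a supernode \emph{visits} a vertex $y$ if it is the nearest supernode of $y$ at some region $C\ni y$ with $h_C(y)\le3\rho$.

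\begin{lemma}\label{lem:visits}
If $y\in Q_v$, then $\eta(v)$ visits $y$. Each vertex is visited by at most $4r\rho$ supernodes.
\end{lemma}

\begin{proof}
If $y\in\eta(v)$, take the region in whose call $y$ entered $\eta(v)$. Otherwise $y$ lies on the initial shortest path of $Q_v$, and we take $C=C_v$. Then $y\in C$ by \eqref{eq:path}, and $\eta(v)$ attains $h_C(y)=h_C(v)-d_G(v,y)$. Any supernode attaining $h_C(y)$ also attains $h_C(v)$, so $\eta(v)$ is the first to do so.

For the count, follow the chain of $y$ from the first region with $h_C(y)\le3\rho$. Call a step from $C$ to $C'$ a \emph{break} if the lists differ in one of the first $\pos_C(y)$ positions. Since $y\in C'$ implies $h_C(y)>0$, Lemma~\ref{lem:progress} allows at most $3\rho$ breaks. In any other step, the first $\pos_C(y)$ supernodes are not promoted and do not grow. So either the nearest supernode stays the same, in the same position, or $\pos_{C'}(y)>\pos_C(y)$. Each of the at most $3\rho+1\le4\rho$ stretches delimited by the breaks therefore has fewer than $r$ nearest supernodes.
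\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Set $\rho=\lceil6r/\eps\rceil$ and normalize with $\Delta=8\rho+6r$, so that $\Delta/(8+\eps)\le\rho$. For each center $p$, form the cluster
\[
K_p=\bigcup_{v:\,c(v)=p}\bigl(B(v,\rho)\cup Q_v\bigr).
\]
Every ball of radius $\rho$ lies in a cluster. By \eqref{eq:route}, each vertex of $K_p$ is within distance $4\rho+3r=\Delta/2$ of $p$ in $G[K_p]$, so the strong diameter is at most $\Delta$. Also $K_p\subseteq\dom(\eta)$, where $\eta$ is the supernode of $p$.

If $y\in K_p$, then $\eta$ is selected by a vertex of $B(y,\rho)$ or visits $y$. By Lemmas~\ref{lem:sparsity} and~\ref{lem:visits}, there are at most $10r\rho$ such supernodes. By Observation~\ref{obs:net}, each accounts for at most $15\rho$ clusters containing $y$. The sparsity is thus at most $150r\rho^2=O(r^3/\eps^2)$.
\end{proof}

\section{Concluding Remarks}

\paragraph*{Running Time.}
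Edges longer than $\Delta$ can be deleted before normalization. This changes no ball of radius at most $\Delta$ and decreases no distance. Each remaining edge is subdivided into $O(\rho)$ pieces, and each call of \textsc{Grow} removes at least one vertex. All the constructions therefore take time polynomial in $|V|$ and $r$, and also in $1/\eps$ for Theorem~\ref{thm:cover}.

\paragraph*{Open Questions.}
\begin{enumerate}
\item Theorem~\ref{thm:padded} concerns weak diameter, as in \cite{CF25}. Can padding parameter $O(\log r)$ be achieved with strong diameter? Theorem~\ref{thm:cover} does not settle this question from \cite{CF25}, and the best bound we know is $O(r)$ \cite{Fil19}.
\item The sparsity in Theorem~\ref{thm:partition} is a product of three factors of order $r$: the ranks, the occupants of one position, and the paths in a skeleton. How far can the exponent be lowered while the padding stays constant?
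\end{enumerate}

\end{document}
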